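\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}[2]{\|#1-#2\|}
\newcommand{\Ex}{\mathop{\mathbf{E}}}
\newcommand{\conf}{\operatorname{conf}}
\newcommand{\cost}{\operatorname{cost}}

\title{From Utility Back to Proximity:\\
A Short Proof that Candidate Diagrams Are Small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ sites in the plane, each with $d$ numerical attributes, the
candidate diagram partitions the plane according to which sites are
Pareto optimal when distance counts as one more attribute. Chang,
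Har-Peled and Raichel proved that, for fixed locations and random
attributes, the diagram has expected complexity $O(n\log^{8d+5}n)$ and
expected space complexity $O(n\log^{9d+5}n)$.

We give a short, self-contained proof of their theorem, with the better
bounds $O(n\log^d n)$ and $O(n\log^{2d+1}n)$. The first of these is tight.
The proof needs little more than the convexity of Voronoi cells and the
planarity of the Delaunay graph, and it makes no general position
assumption.
\end{abstract}

\section{Introduction}

\paragraph{Informal description of the candidate diagram.}
Imagine that your car starts making an alarming noise, and you have to
pick a garage. How you trade off the price, the waiting time and the
length of the drive may depend on how alarming the noise is. Still, you
can dismiss a garage if another one is at once cheaper, faster and
nearer. The remaining garages are your \emph{candidates}. They depend on
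where you are, and the map that records the candidates of every location
is the \emph{candidate diagram} of Chang, Har-Peled and
Raichel~\cite{chr}.

\paragraph{Pareto optima and location.}
The candidates are the Pareto optima, or skyline, of the sites as seen by
the client. The expected number of such optima in a random point set was
bounded by Bentley et~al.~\cite{bkst}. In the database literature, Lee
et~al.~\cite{lzcc} answer location-dependent skyline queries by storing,
for every site, the region in which it is a candidate (its
\emph{non-dominance scope}). These regions are also our starting point.

\paragraph{Fixed locations and random attributes.}
With one random attribute, the candidate diagram is the overlay of the
Voronoi cells created in a randomized incremental construction. Kaplan,
Ramos and Sharir~\cite{krs} bounded its expected complexity by
$O(n\log n)$. Har-Peled and Raichel~\cite{hr} gave a matching lower bound
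for Voronoi cells, and used the overlay to analyze multiplicative Voronoi
diagrams with random weights. See Fan and Raichel~\cite{fr} for related
models.

For $d$ independent attributes, Chang et~al.~\cite{chr} bounded the
expected complexity by $O(n\log^{8d+5}n)$, and the expected space
complexity by $O(n\log^{9d+5}n)$. We know of no other proof of this
theorem. They insert the sites in order of the product of their
attributes, and cover each candidate set by a \emph{proxy set}, made of
the $k=\Theta(\log^d n)$ nearest sites in every prefix. The proxy sets are
controlled by a high-probability form of backward analysis. The overlay
of the resulting $k$th order Voronoi cells is then bounded using levels
in arrangements of planes and two rounds of random sampling.

\subsection{Our contributions}

\paragraph{Conceptual contribution.}
In \cite{hr,chr}, a crossing between two cells is charged to the conflict
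list of an edge of the cell that was \emph{inserted earlier}. We also
charge to conflict lists, but we choose the cell whose site is
\emph{farther from the crossing}. This rule needs no insertion order, so
it applies directly to the candidate diagram. The charge to a cell is
bounded in terms of that cell alone, so the dependence between different
cells plays no role. Finally, a single cell is an ordinary Voronoi cell
with respect to a random sample.

\paragraph{Technical contribution.}
The proof has three parts.
\begin{compactenum}[(A)]
\item \textbf{Charging.} The complexity of the diagram is at most
proportional to the number of sides and conflicts of $n$ convex polygons
(Lemma~\ref{lem:charge}).
\item \textbf{Counting conflicts.} The expected number of these sides and
conflicts is at most $42n(1+\ln n)^d$ (Lemma~\ref{lem:average}).
\item \textbf{Size of the candidate sets.} A coin-tossing argument bounds
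all the candidate sets at once (Lemma~\ref{lem:size}). Only the space
bound uses this part.
\end{compactenum}
The sampling estimate behind (B) is a case of the bound of Clarkson and
Shor~\cite{cs} on the total size of conflict lists. It takes only a few
lines, so we prove it rather than quote it.

\paragraph{Outline.}
Section~\ref{sec:prelim} defines the problem. Parts (A), (B) and (C) are
in Sections~\ref{sec:overlay}, \ref{sec:conflicts} and~\ref{sec:size},
and Section~\ref{sec:main} derives the theorem.
Appendix~\ref{apnd:lower}, which the proof does not use, shows that the
complexity bound is tight.

\section{Problem definition and preliminaries}
\label{sec:prelim}

Let $S$ be any set of $n\ge2$ distinct \emph{sites} in the plane. The
number $d\ge1$ of attributes is fixed, and hidden constants may depend on
it. We rely on three textbook facts~\cite{bcko}. A simple planar graph
with $m$ vertices has at most $3m$ edges. The \emph{Delaunay graph} of a
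finite point set, which joins two points if their Voronoi cells share an
edge, is planar. An arrangement of $m$ lines has $O(m^2)$ faces.

\subsection{Formal definition of the candidate diagram}

Every site $s$ has a \emph{parametric point} $\beta(s)\in[0,1]^d$, which
lists its attributes. We write $t\prec s$ if $t\ne s$ and
$\beta(t)\le\beta(s)$ in every coordinate.

\begin{defn}
The \emph{candidate set} of a point $x\in\mathbb{R}^2$ is
\[
 C(x)=\{\,s\in S \mid \text{no site } t\prec s \text{ has }
 \dist{x}{t}\le\dist{x}{s}\,\}.
\]
The \emph{candidate diagram} is the partition of the plane by the value
of $C(x)$, viewed as a planar arrangement. Its \emph{complexity} is its
number of vertices, edges and faces. Its \emph{space complexity} is this
number plus the sum, over all faces, of the size of the candidate set of
the face.
\end{defn}

\subsection{Sampling model}
\label{sec:model}

As in \cite{chr}, the locations are fixed, all $nd$ attributes are
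independent, and the $j$th attribute of every site has the same
continuous distribution $\mathcal{D}_j$. Applying the distribution
function of $\mathcal{D}_j$ to the $j$th attributes makes them uniform,
and almost surely preserves their order. We may therefore assume that the
parametric points are independent and uniform in $[0,1]^d$.

\section{The candidate diagram as an overlay of convex polygons}
\label{sec:overlay}

\subsection{Definitions}

For a subset $R\subseteq S$ and a site $s\in S$, which need not be in
$R$, consider the Voronoi cell
\[
 V(s,R)=\{\,x \mid \dist{x}{s}<\dist{x}{t}
 \text{ for all } t\in R\setminus\{s\}\,\}.
\]
This is an open convex polygon, possibly unbounded, that contains $s$.
Distinct sites have distinct bisectors with $s$. Thus the \emph{sides} of
the polygon, taken without their endpoints, are the nonempty sets of the
form
\[
 \{\,x \mid \dist{x}{s}=\dist{x}{t}<\dist{x}{u}
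 \text{ for all } u\in R\setminus\{s,t\}\,\},
 \qquad t\in R\setminus\{s\}.
\]
If this set is nonempty, then $t$ is a \emph{neighbor} of $s$ in $R$.

\begin{defn}
A site $b\in S$ \emph{conflicts} with a side $\sigma$ of $V(s,R)$ if some
point of $\sigma$ is strictly closer to $b$ than to $s$. Let $\deg(s,R)$
be the number of sides of $V(s,R)$, let $\conf(s,R)$ be the number of
such conflicting pairs $(\sigma,b)$, and let
\[
 \cost(s,R)=\deg(s,R)+\conf(s,R).
\]
For a fixed $s$, all three quantities depend only on $R\setminus\{s\}$.
\end{defn}

Let $D_s=\{t\in S\mid t\prec s\}$ and $V_s=V(s,D_s)$. The definition of
$C(x)$ now reads as follows.

\begin{observation}
\label{obs:overlay}
We have $s\in C(x)$ if and only if $x\in V_s$. Hence the candidate
diagram is the overlay of the $n$ convex polygons $V_s$.
\end{observation}

\subsection{Charging a crossing to the farther site}

\begin{lemma}
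\label{lem:charge}
For any values of the attributes, the complexity of the candidate diagram
is $O\bigl(1+\sum_{s\in S}\cost(s,D_s)\bigr)$. In particular, it is always
$O(n^3)$.
\end{lemma}

\begin{proof}
Let $m=\sum_s\deg(s,D_s)$ and $w=\sum_s\conf(s,D_s)$. At most $2m$
vertices of the overlay are endpoints of sides. At any other vertex $x$,
two non-parallel sides cross. They belong to two different polygons $V_s$
and $V_b$, which we name so that
\[
 \dist{x}{b}\le\dist{x}{s}.
\]
Let $\sigma$ be the side of $V_s$ through $x$, and let $t$ be the neighbor
of $s$ that defines it. Charge $x$ to the pair $(\sigma,b)$.

We claim that $b=t$, or else $b$ conflicts with $\sigma$. If
$\dist{x}{b}<\dist{x}{s}$, then $x$ witnesses a conflict. If the distances
are equal and $b\ne t$, then the bisector of $s$ and $b$ crosses $\sigma$
at $x$, and a point of $\sigma$ next to $x$ witnesses a conflict.

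So at most $m+w$ pairs are charged. Each is charged at most twice, since
a line crosses the boundary of the convex polygon $V_b$ at most twice.
The overlay therefore has at most $4m+2w$ vertices. By planarity it has
at most $3(4m+2w)$ bounded edges. It has at most $2m$ unbounded edges,
and at most one more face than it has edges. The last assertion holds
because $\cost(s,D_s)\le n+n^2$.
\end{proof}

\section{Bounding the number of conflicts}
\label{sec:conflicts}

\subsection{A fixed subset}

\begin{lemma}
\label{lem:fixed}
For every $R\subseteq S$,
\[
 \sum_{s\in R}\deg(s,R)\le 6|R|
 \qquad\text{and}\qquad
 \sum_{s\in R}\conf(s,R)\le 6\sum_{b\in S}\deg(b,R).
\]
\end{lemma}

\begin{proof}
The sides of the cells $V(s,R)$, for $s\in R$, are the edges of the
Voronoi diagram of $R$, each appearing twice. The first inequality thus
follows from the planarity of the Delaunay graph.

Suppose that $b$ conflicts with the Voronoi edge between $s,t\in R$, as
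witnessed by a point $x$. Then $b\notin R$. Since $x$ is strictly closer
to $b$ than to $s$, some point $y$ in the interior of the segment $xs$ is
equidistant from $b$ and $s$. By convexity $y\in V(s,R)$, and so
\[
 \dist{y}{b}=\dist{y}{s}<\dist{y}{u}
 \qquad\text{for all } u\in R\setminus\{s\}.
\]
That is, $s$ is a neighbor of $b$ in $R$, and by symmetry so is $t$. The
Voronoi edges that conflict with $b$ are therefore dual to Delaunay edges
among the $\deg(b,R)$ neighbors of $b$. By planarity there are at most
$3\deg(b,R)$ of them. Summing over $b$, and counting each edge twice,
gives the second inequality.
\end{proof}

\subsection{A random sample}

For $p\in(0,1]$, let $R_p$ be a random subset of $S$ that contains each
site independently with probability $p$. The next proof uses the usual
exchange between sites inside and outside a sample, as in the sampling
lemma of G\"artner and Welzl~\cite{gw}.

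\begin{lemma}
\label{lem:sample}
We have $\sum_{s\in S}\Ex[\cost(s,R_p)]\le 42\,n\min(n,1/p)$.
\end{lemma}

\begin{proof}
Let $f$ be either $\deg$ or $\conf$. The value $f(s,R_p)$ is independent
of the event $s\in R_p$, so
\[
 \sum_{s\in S}\Ex[f(s,R_p)]
 =\frac1p\,\Ex\Bigl[\,\sum_{s\in R_p}f(s,R_p)\Bigr].
\]
Combining this with the two parts of Lemma~\ref{lem:fixed}, in turn, gives
\[
 \sum_{s\in S}\Ex[\deg(s,R_p)]\le\frac{6pn}{p}=6n
 \qquad\text{and}\qquad
 \sum_{s\in S}\Ex[\conf(s,R_p)]\le\frac{6\cdot 6n}{p}=\frac{36n}{p}.
\]
The second sum is also at most $6n^2$, since
$\conf(s,R)\le n\deg(s,R)$. Adding the two sums proves the claim.
\end{proof}

\subsection{Putting it all together}

\begin{lemma}
\label{lem:average}
We have $\sum_{s\in S}\Ex[\cost(s,D_s)]\le 42\,n(1+\ln n)^d$.
\end{lemma}

\begin{proof}
Fix a site $s$, and condition on $\beta(s)=z=(z_1,\dots,z_d)$. Every other
site then belongs to $D_s$ independently, with probability
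$p(z)=z_1\cdots z_d$. So $D_s$ is distributed as
$R_{p(z)}\setminus\{s\}$, and
\[
 \Ex[\cost(s,D_s)]=\int_{(0,1]^d}\Ex[\cost(s,R_{p(z)})]\,\mathrm{d}z .
\]
Sum this identity over $s$, and apply Lemma~\ref{lem:sample} inside the
integral. Since $\min(n,1/p(z))\le\prod_{j}\min(n,1/z_j)$, we get
\[
 \sum_{s\in S}\Ex[\cost(s,D_s)]
 \le 42\,n\prod_{j=1}^d\int_0^1\min(n,1/z_j)\,\mathrm{d}z_j
 =42\,n(1+\ln n)^d. \qedhere
\]
\end{proof}

\section{Bounding the size of the candidate set}
\label{sec:size}

Chang et~al.~\cite{chr} show that, with high probability, all candidate
sets have size $O(\log^d n)$. We can afford one more logarithm, and then
the standard exponential grid suffices.

\begin{lemma}
\label{lem:size}
Let $L=\lceil10\log_2 n\rceil$. With probability $1-O(n^{-5})$, we have
$|C(x)|\le L^{d+1}$ for all points $x$ in the plane.
\end{lemma}

\begin{proof}
The polygons $V_s$ are open, so moving $x$ slightly removes no site from
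$C(x)$. Also, $C(x)$ is constant on each face of the arrangement of the
bisectors of all pairs of sites. It is thus enough to consider a fixed
set of $O(n^4)$ points $x$, one inside each such face.

For $a\in\{1,\dots,L\}^d$, consider the two disjoint boxes
\[
 Q_a=\prod_{j=1}^d\bigl(2^{-a_j},\,2^{1-a_j}\bigr]
 \qquad\text{and}\qquad
 Q'_a=\prod_{j=1}^d\bigl[0,\,2^{-a_j}\bigr],
\]
which have the same volume. Fix $x$ and $a$, and condition on the set of
sites whose parametric points lie in $Q_a\cup Q'_a$. Each of these sites
chooses between the two boxes by an independent fair coin. Scan them by
increasing distance from $x$. Once a site $t$ chooses $Q'_a$, every later
site $s$ that chooses $Q_a$ has $t\prec s$, and is not a candidate. So for
$L$ candidates of $x$ to have parametric points in $Q_a$, the first $L$
sites of the scan must all choose $Q_a$. This has probability at most
$2^{-L}$.

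The $L^d$ boxes $Q_a$ cover $(2^{-L},1]^d$, and the probability that some
parametric point lies outside this cube is at most $dn2^{-L}$. By the
union bound, the claim fails with probability at most
$\bigl(O(n^4)L^d+dn\bigr)2^{-L}=O(n^{-5})$.
\end{proof}

\section{The main result}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Consider any $n$ distinct sites in the plane, with parametric points in
$[0,1]^d$ drawn as in Section~\ref{sec:model}. Their candidate diagram has
expected complexity $O(n\log^d n)$ and expected space complexity
$O(n\log^{2d+1}n)$.
\end{theorem}

\begin{proof}
Let $N$ be the complexity of the diagram. Lemmas~\ref{lem:charge}
and~\ref{lem:average} give $\Ex[N]=O(n\log^d n)$.

If the conclusion of Lemma~\ref{lem:size} holds, then the space complexity
is at most $(1+L^{d+1})N$. In all cases it is at most $(1+n)N=O(n^4)$, by
Lemma~\ref{lem:charge}. Its expectation is therefore at most
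\[
 (1+L^{d+1})\Ex[N]+O(n^4)\cdot O(n^{-5})=O(n\log^{2d+1}n). \qedhere
\]
\end{proof}

\begin{remark}
Using the sharper bound of \cite{chr} on the candidate sets in place of
Lemma~\ref{lem:size} improves the space bound to $O(n\log^{2d}n)$.
\end{remark}

\appendix

\section{A Matching Lower Bound}
\label{apnd:lower}

The case $d=1$ of the following is due to Har-Peled and
Raichel~\cite{hr}, and our two-row configuration is modeled on theirs.

\begin{lemma}
For every fixed $d\ge1$ and all large $n$, there are $n$ sites whose
candidate diagram has $\Omega(n\log^d n)$ vertices in expectation.
\end{lemma}

\begin{proof}
Let $m=\lfloor n/2\rfloor$, and fix an irrational $\theta\in(0,1/2)$. The
sites are $t_j=(j,1)$, for $1\le j\le n-m$, and $u_j=(j+\theta,-1)$, for
$1\le j\le m$.

For integers $1\le\ell\le m/2$ and $1\le k<i\le m/2$, let
$x=(\ell+\frac12,y)$ be equidistant from $t=t_{\ell+i}$ and
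$u=u_{\ell+k}$. Then
\[
 4y=(i-\tfrac12)^2-(k-\tfrac12+\theta)^2>(i-\tfrac12)^2-(i-1)^2>1 .
\]
Since $\theta$ is irrational, distinct triples $(\ell,k,i)$ give distinct
points $x$. Since $\frac14+(y-1)^2<(y+1)^2$, the sites $t_\ell$ and
$t_{\ell+1}$ are strictly closer to $x$ than all the others. The closed
disk centered at $x$ with $t$ and $u$ on its boundary contains at most
$2i$ sites of each row.

Suppose that $t_\ell\prec t_{\ell+1}$, and that $t$ is the one and only
site of $D_u$ in this disk. Then $x$ lies on a vertical side of
$V_{t_{\ell+1}}$ and on a non-vertical side of $V_u$, so it is a vertex of
the diagram.

To bound the probability of this event, condition on $\beta(u)$, and let
$p$ be the product of its coordinates. With probability at least
$2^{-d}-p$, we have $t_\ell\prec t_{\ell+1}$ and $t_\ell\not\prec u$,
which imply $t_{\ell+1}\not\prec u$. The conditions on the other sites in
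the disk are independent of this and of one another. So the event has
conditional probability at least $(2^{-d}-p)\,p\,(1-p)^{4i}$. This is
$\Omega(1/i)$ when $i\ge2^{d+1}$ and $p\in[\frac1{2i},\frac1i]$.

As $\ln(1/p)$ is a sum of $d$ independent standard exponential variables,
$p$ has density $\ln^{d-1}(1/p)/(d-1)!$. It thus falls in
$[\frac1{2i},\frac1i]$ with probability $\Omega((\log^{d-1}i)/i)$. Summing
over $\ell$, $k$ and $i$, the expected number of vertices is
\[
 \Omega\Bigl(n\sum_{2^{d+1}\le i\le m/2}(i-1)\,
 \frac{\log^{d-1}i}{i^2}\Bigr)=\Omega(n\log^d n). \qedhere
\]
\end{proof}

\end{document}
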